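\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]

\DeclareMathOperator{\OPT}{OPT}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\alg}{\mathcal{A}}
\newcommand{\Ker}{\mathcal{K}}
\newcommand{\eps}{\epsilon}
\newcommand{\xlow}{\underline{x}}

\title{Interdependent Combinatorial Auctions without Separability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a combinatorial auction with interdependent values, an agent's value for a bundle depends on the private signals of all $n$ agents. Eden, Feldman, Fiat, Goldner, and Karlin gave an ex post incentive compatible $4$-approximation to welfare for valuations that are submodular over signals (SOS) and separable. It has been open whether separability is needed and whether $4$ is optimal. We determine the best approximation factor for SOS valuations with multi-dimensional signals under both standard notions of incentive compatibility. For ex post incentive compatibility it is $n$, the factor of a random dictator, so separability cannot be dropped. For Bayesian incentive compatibility it is $n(n-1)/\lfloor n^2/4\rfloor<4$, with or without separability. The Bayesian mechanism extends the resampling reduction of Hartline and Lucier to interdependent values. For independent, explicitly listed priors it has a polynomial time black-box implementation that is exactly incentive compatible.
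\end{abstract}

\section{Introduction}

{\em How much welfare can an auction guarantee when each agent's values depend on what the other agents know?} With private values, the Vickrey--Clarke--Groves (VCG) mechanism obtains all of it. With {\em interdependent values}~\cite{MW82}, each agent holds a private signal and every value is a known function of all the signals. If signals are multi-dimensional, full efficiency is then generically impossible~\cite{JM01}. For the main class of valuations in which approximation has been studied, we give exact answers: {\em a quarter of the optimal welfare survives in Bayes-Nash equilibrium, but only a $1/n$ fraction survives in ex post equilibrium.}

The class is that of valuations that are {\em submodular over signals} (SOS), introduced by Eden et al.~\cite{EFFGK19}. Their mechanism excludes a random half of the agents, estimates the values of the rest from the excluded agents' signals, and runs VCG on the estimates. It is a $4$-approximation. It is truthful if valuations are also {\em separable}, meaning that each value is a function of the agent's own signal plus a function of the other signals. This rules out even the maximum of the signals, or a strictly concave function of their sum. Two questions were left open in~\cite{EFFGK19} (see also~\cite{CFMT23}). Is a constant approximation possible without separability? And where between $2$ and $4$ is the best factor with it?

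Without separability, an agent can rank two bundles differently from the mechanism's estimates, by an amount that depends on her own signal. The VCG allocation is then just an algorithm with good welfare and bad incentives. For private values, Hartline and Lucier~\cite{HL10} showed how to make such an algorithm {\em Bayesian incentive compatible} (BIC). Their idea is to replace each bid by a random one with the same prior distribution. This repairs one agent's incentives and is invisible to the others.

With interdependent values the replacement is no longer invisible. Agent $i$ cares how her bundle is correlated with agent $j$'s true signal, and resampling $j$'s report changes that correlation. Repairing one agent can therefore break another. We observe that one thing does remain unaffected, namely any lower bound on $i$'s value that ignores $j$'s signal. This is enough to preserve welfare, and the incentives of all agents can be repaired at once by a fixed point. The mechanism has three steps.
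\begin{enumerate}
\item Exclude a random half of the agents. Use their signals to compute lower bounds on the values of the others.
\item Resample the remaining reports, using distribution-preserving rules that are best responses to one another.
\item Allocate so as to maximize the sum of the lower bounds at the resampled reports.
\end{enumerate}

Let $\rho_n=n(n-1)/\lfloor n^2/4\rfloor$, which is below $4$ and tends to $4$. Our results are as follows.
\begin{itemize}
\item For SOS valuations and independent signals, the mechanism is a BIC $\rho_n$-approximation. It is individually rational and never pays an agent. If it may pay agents, the guarantee extends to correlated signals.
\item For independent signals, the reduction can be carried out with black-box access to the algorithm and the valuations. It is exactly BIC, loses an additive $\eps$, and takes time polynomial in $n$, $1/\eps$, and the number of signals per agent.
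\item No BIC mechanism beats $\rho_n$, even for independent signals and valuations that are additive in the signals. Hence the constant $4$ of~\cite{EFFGK19} is optimal.
\item Without separability, no randomized ex post incentive compatible mechanism beats the trivial factor $n$. This holds in the model of~\cite{EFFGK19}, with polynomially many items, for valuations arbitrarily close to private values.
\end{itemize}

\paragraph*{Related Work}
Maskin~\cite{Mas92} and Jehiel and Moldovanu~\cite{JM01} showed that multi-dimensional signals preclude efficiency. Their insight, that an agent's allocation can hardly depend on information that leaves her own values unchanged, underlies our Lemma~\ref{l:ties}. Jehiel et al.~\cite{JMMZ06} showed that generically only constant deterministic rules are ex post implementable. That theorem does not cover private goods~\cite{Bik06} or randomized rules, and it gives no approximation bound.

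For a single item and SOS valuations, the factor $4$ has been improved to $2$ for binary signals~\cite{AT21}, and to $3.315$~\cite{LSZ22} and then $3$ (see~\cite{Fel26}) in general. For non-separable combinatorial auctions, Eden et al.~\cite{EFFGK19} obtain the factor $k+3$ when each signal is a scalar with $k$ possible values. The truthful constant approximations for excludable public projects~\cite{CFMT23} and online matching~\cite{FMMR25} assume separability. For general SOS valuations with multi-dimensional signals, the best bounds we know of were $2$ and $n$.

The reduction of~\cite{HL10} was extended to multi-parameter agents by Hartline, Kleinberg, and Malekian~\cite{HKM11} and Bei and Huang~\cite{BH11}. Dughmi et al.~\cite{DHKN17} made it exactly BIC in general using Bernoulli factories. All of these assume private values. Jackson and Sonnenschein~\cite{JS07}, also with private values, use the fact that an agent can secure her truthful payoff when the others' reports are held to the prior. Our welfare argument is of the same kind.

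\paragraph*{Organization}
Section~\ref{s:model} gives the model. Section~\ref{s:ideal} presents the reduction without regard to computation, and Section~\ref{s:black} makes it efficient. Section~\ref{s:lower} proves both lower bounds. Section~\ref{s:concl} lists what remains open, and Appendix~\ref{a:corr} treats correlated signals.

\section{Model and Definitions}\label{s:model}

\paragraph*{Valuations}
There are $n\ge2$ agents and $m$ items. Agent $i$ has a private {\em signal} $s_i$, a non-negative vector. Her value for bundle $T$ at the profile $\s=(s_1,\dots,s_n)$ is $v_i(T;\s)\ge0$. The functions $v_i$ are public, and $v_i(\emptyset;\s)=0$. The valuation is {\em SOS} if each $v=v_i(T;\cdot)$ is non-decreasing and
\[
v(s_j',\s_{-j})-v(s_j,\s_{-j})\ \ge\ v(s_j',\s'_{-j})-v(s_j,\s'_{-j})
\qquad\text{for all } j,\ s_j\le s_j',\ \s_{-j}\le\s'_{-j}.
\]
It is {\em separable} if each $v_i(T;\cdot)$ is a function of $s_i$ plus a function of $\s_{-i}$. We write $\s_X$ for $\s$ with the signals outside $X$ set to zero.

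In the {\em bundle-signal model} of~\cite{EFFGK19}, signal $s_j$ has one coordinate $s_{jT}$ per bundle, and $v_i(T;\s)$ depends only on $(s_{1T},\dots,s_{nT})$. Our upper bounds do not need this structure. Our lower bounds respect it.

An {\em algorithm} $\alg$ maps $\s$, possibly at random, to disjoint bundles $\alg_1(\s),\dots,\alg_n(\s)$. {\em Welfare} is the sum of the agents' values, and $\OPT(\s)$ is its maximum. Signals are drawn from a known prior $\F$ of finite support, and $\OPT=\E[\OPT(\s)]$. The marginal of $s_i$ is $f_i$, with support $S_i$. In Sections~\ref{s:ideal} and~\ref{s:black} the signals are independent across agents.

\paragraph*{Mechanisms}
A mechanism maps reported signals to an allocation and payments. Agents maximize expected value minus payment. A mechanism is {\em BIC} if truthful reporting maximizes each agent's expected utility given her own signal, when the others are truthful. It is {\em ex post incentive compatible} (ex post IC) if this holds given the whole profile $\s$, in expectation over the mechanism's coins only. An ex post IC mechanism is BIC for every prior. A BIC mechanism is {\em individually rational} (IR) if the truthful expected utility of every signal is non-negative, and {\em subsidy-free} if payments are never negative.

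\begin{definition}[resampling]
Let $f$ be a distribution with finite support $S$. A {\em resampling} for $f$ is a row-stochastic $S\times S$ matrix $K$ with $\sum_t f(t)K(t,r)=f(r)$ for all $r$. The set of resamplings is denoted $\Ker(f)$.
\end{definition}

The set $\Ker(f)$ is a polytope, contains the identity $I$, and is closed under products. Payments will come from the following form of a standard fact~\cite{Roc87,HKM11,BH11}.

\begin{lemma}\label{l:prices}
Let $\Gamma$ be an $S\times S$ matrix and $\gamma\ge0$. Suppose that
\[
\sum_{t,t'}f(t)Q(t,t')\Gamma(t,t')\le\sum_t f(t)\Gamma(t,t)+\gamma\qquad\text{for all }Q\in\Ker(f).
\]
Then a linear program gives prices $p$ with $\Gamma(t,t')-p(t')\le\Gamma(t,t)-p(t)+\gamma/f(t)$ for all $t,t'$.
\end{lemma}

\begin{proof}
Maximizing the left side is a transportation problem with both marginals $f$. An optimal dual solution $(y,p)$ has $y(t)+p(t')\ge\Gamma(t,t')$ for all $t,t'$, and its objective $\sum_tf(t)(y(t)+p(t))$ equals the maximum. The non-negative slacks $y(t)+p(t)-\Gamma(t,t)$ thus have $f$-average at most $\gamma$. Hence $\Gamma(t,t')-p(t')\le y(t)\le\Gamma(t,t)-p(t)+\gamma/f(t)$.
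\end{proof}

\paragraph*{Computation}
Following~\cite{HL10}, we work first in an {\em ideal model}, where computation is free. In the {\em black-box model}, values lie in $[0,1]$ and each $f_i$ is an explicit list of at most $k$ signals with their probabilities. We may query the valuations, and run $\alg$ on inputs and coins of our choice.

\section{Reduction: Ideal Model}\label{s:ideal}

A {\em floor} for agent $i$ is a function $u_i$ with $0\le u_i(T;s_i)\le v_i(T;\s)$ for all $T$ and all $\s$ in the support of $\F$. Given floors and an algorithm, let
\[
W_i=\E\big[u_i(\alg_i(\s);s_i)\big].
\]

\begin{theorem}\label{t:ideal}
For any valuations, floors, and algorithm, there is a BIC, IR, subsidy-free mechanism with expected welfare at least $\sum_iW_i$.
\end{theorem}

\begin{corollary}\label{c:ideal}
For SOS valuations there is a BIC, IR, subsidy-free mechanism with expected welfare at least $\OPT/\rho_n$.
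\end{corollary}

We need two things from agent $i$'s resampling. She should not want to precede it by a further resampling, since Lemma~\ref{l:prices} then gives prices. She should also like it at least as much as the identity, which earns her $W_i$. A best response has both properties.

\subsection{Equilibrium Resampling}

Given $K_j\in\Ker(f_j)$ for every $j$, the {\em resampled algorithm} draws $r_j\sim K_j(s_j,\cdot)$ independently and outputs $\alg(\rr)$. If agent $i$ has signal $t$ and is entered as $r$, her expected value is
\begin{equation}\label{e:w}
w_i(t,r)=\E\big[v_i(\alg_i(r,\rr_{-i});\,t,\s_{-i})\big].
\end{equation}
This depends on the other resamplings through the joint law of $\s_{-i}$ and $\rr_{-i}$.

\begin{definition}[resampling game]
Player $i$ chooses $K_i\in\Ker(f_i)$ and receives the payoff $\sum_{t,r}f_i(t)K_i(t,r)w_i(t,r)$, her expected value in the resampled algorithm.
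\end{definition}

The strategy sets are polytopes, and the payoffs are affine in each player's strategy. Nash's theorem, applied to the finite game on the vertices, therefore gives an equilibrium $(K_1,\dots,K_n)$. Fix one.

\begin{lemma}\label{l:bic}
There are payments that make the resampled algorithm BIC, IR, and subsidy-free.
\end{lemma}

\begin{proof}
If agent $i$ has signal $t$ and reports $t'$, her expected value is $\Gamma(t,t')=\sum_rK_i(t',r)w_i(t,r)$. For $Q\in\Ker(f_i)$, the strategy $QK_i$ has payoff $\sum_{t,t'}f_i(t)Q(t,t')\Gamma(t,t')$. This is at most the equilibrium payoff $\sum_tf_i(t)\Gamma(t,t)$. So Lemma~\ref{l:prices} with $\gamma=0$ gives prices under which truth is optimal. Shift them so that the smallest is zero. Then some report is free, so truthful utility is non-negative.
\end{proof}

\begin{lemma}\label{l:value}
Agent $i$'s expected value in the resampled algorithm is at least $W_i$.
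\end{lemma}

\begin{proof}
Her equilibrium payoff is at least the payoff of the strategy $I$, which is
\[
\E\big[v_i(\alg_i(s_i,\rr_{-i});\s)\big]\ \ge\ \E\big[u_i(\alg_i(s_i,\rr_{-i});s_i)\big].
\]
The right side equals $W_i$, because $(s_i,\rr_{-i})$ has distribution $\F$.
\end{proof}

These two lemmas prove Theorem~\ref{t:ideal}.

\subsection{Floors via Random Sampling}

Let $X$ be a uniformly random set of $\ell=\lfloor n/2\rfloor$ agents. For $i\notin X$ put $u_i(T;s_i)=v_i(T;\s_{X\cup\{i\}})$. The next lemma is the sampling argument of~\cite{EFFGK19} with a fixed sample size; a similar computation appears in~\cite{FMMR25}.

\begin{lemma}\label{l:sample}
If $(T_1,\dots,T_n)$ is optimal at $\s$, then $\E_X\big[\sum_{i\notin X}u_i(T_i;s_i)\big]\ge\OPT(\s)/\rho_n$.
\end{lemma}

\begin{proof}
The function $g(Y)=v_i(T_i;\s_{Y\cup\{i\}})$ is non-negative and submodular on subsets of $[n]\setminus\{i\}$. Add the agents of this set in a fixed order, and let $\Delta_j$ be the marginal value of $j$. Submodularity gives $g(Y)\ge g(\emptyset)+\sum_{j\in Y}\Delta_j$, with equality for the full set. Given $i\notin X$, each other agent is in $X$ with probability $\ell/(n-1)$. So $\E[g(X)\mid i\notin X]\ge\frac{\ell}{n-1}v_i(T_i;\s)$. Multiply by $\Pr[i\notin X]=(n-\ell)/n$ and sum over $i$.
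\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:ideal}]
Agents in $X$ receive nothing and pay nothing, so truth is a best response for them. Given $X$ and $\s_X$, the other signals keep their independent priors, and the $u_i$ are floors by monotonicity. Apply Theorem~\ref{t:ideal} to the agents outside $X$ and the algorithm that maximizes the sum of their floors. Lemma~\ref{l:sample} gives the welfare bound.
\end{proof}

\paragraph*{Notes.}
\begin{itemize}
\item IR can be made to hold for every outcome. An agent who reports $t$ and receives $T$ pays $p(t)\,v_i(T;t,\s_{-i})/\Gamma(t,t)$, or zero if $\Gamma(t,t)=0$. The expected payment is unchanged, and $p(t)\le\Gamma(t,t)$.
\item The valuation functions may themselves be private. The proofs are the same if each function is treated as part of its owner's type and types are independent.
\end{itemize}

\section{Reduction: Black-Box Model}\label{s:black}

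The ideal reduction uses a Nash equilibrium and exact expectations, and we have neither in the black-box model. We proceed in two steps.
\begin{enumerate}
\item We learn a list of resampling profiles. A random profile from the list is nearly BIC, and any misreport that changes an agent's lottery noticeably is strictly worse than the truth.
\item We give each agent her best lottery according to a sample that includes the true state of the world. This is exactly BIC. By the first step, it changes the lotteries so little that they remain feasible.
\end{enumerate}

\begin{theorem}\label{t:black}
In the black-box model, for any $\eps\in(0,1)$, there is a BIC, IR, subsidy-free mechanism with expected welfare at least $\sum_iW_i-\eps$ and running time polynomial in $n$, $k$, and $1/\eps$.
\end{theorem}

Using this in place of Theorem~\ref{t:ideal} in the proof of Corollary~\ref{c:ideal} gives the following.

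\begin{corollary}
Suppose the valuations are SOS, and we have a worst-case $\alpha$-approximation algorithm for welfare with private valuations of the form $v_i(\cdot\,;\s_Y)$. Then a mechanism as in Theorem~\ref{t:black} obtains expected welfare at least $\OPT/(\alpha\rho_n)-\eps$.
\end{corollary}

For example, $\alpha=1$ for unit-demand agents, and $\alpha=e/(e-1)$ for valuations that are monotone and submodular in the items~\cite{Von08}. For the rest of the section, set
\[
\delta=\frac{\eps}{n(n+5)},\qquad \beta=\frac{\delta^3}{k(2n+5)},\qquad \gamma=\frac{\beta^2}{k}.
\]

\subsection{Learning the Resamplings}

Let $\tilde f_i$ be the mixture of $f_i$, with weight $1-\beta$, and the uniform distribution on $S_i$. Then $\tilde f_i(t)\ge\beta/k$, and the product $\tilde\F$ is within total variation distance $n\beta$ of $\F$. The objects below are defined for each agent, and we drop the index $i$ where we can. Write $\langle Y,Y'\rangle=\sum_{t,r}\tilde f(t)Y(t,r)Y'(t,r)$.

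A {\em deviation} is a pair $\phi=(c,M)$ with $c\in[0,1]$ and $M\in(1-c)\Ker(\tilde f)$. It acts on $\Ker(\tilde f)$ by $\phi(K)=cI+MK$. The deviations form a polytope. Each has a fixed point by Brouwer's theorem, and a linear program finds one. We use the no-regret scheme of Gordon, Greenwald, and Marks~\cite{GGM08}, with an added quadratic penalty.

\begin{definition}[{\sc Learn}]
Start from arbitrary deviations $\phi^1$. In each round $\tau=1,\dots,R$:
\begin{enumerate}
\item For each agent, find $K^\tau\in\Ker(\tilde f)$ with $\phi^\tau(K^\tau)=K^\tau$.
\item For each agent, let $w^\tau$ be the matrix~\eqref{e:w} for these resamplings and the prior $\tilde\F$. Estimate each entry by an average of $N$ samples, obtaining $\hat w^\tau$.
\item For each agent, put $g^\tau=\hat w^\tau-2\delta K^\tau$. Obtain $\phi^{\tau+1}$ by a step of online gradient ascent with the linear reward $\phi\mapsto\langle g^\tau,\phi(K^\tau)\rangle$.
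\end{enumerate}
\end{definition}

On a convex set of diameter $D$, for any sequence of linear rewards with gradients of norm at most $G$, online gradient ascent has average regret $O(DG/\sqrt R)$~\cite{Zin03}.\footnote{Using lazy projections and rounding the gradients keeps all bit lengths polynomial.} Here $D$ and $G$ are polynomial in $k$. Since $\phi^\tau(K^\tau)=K^\tau$, some $R$ polynomial in $k/\gamma$ therefore ensures
\begin{equation}\label{e:regret}
\frac1R\sum_\tau\langle g^\tau,\phi(K^\tau)-K^\tau\rangle\le\gamma\qquad\text{for every deviation }\phi.
\end{equation}

Signal $t$ now has a lottery over {\em labels} $(\tau,r)$, given by $\mu_t(\tau,r)=K^\tau(t,r)/R$. The estimated value of signal $t$ for the lottery of $t'$ is
\[
\hat V(t,t')=\sum_{\tau,r}\mu_{t'}(\tau,r)\,\hat w^\tau(t,r).
\]

\begin{lemma}\label{l:strict}
We can compute prices $p$ with $\min_tp(t)=0$ such that, for all $t,t'$,
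\[
\hat V(t,t)-p(t)\ \ge\ \hat V(t,t')-p(t')+\tfrac{\delta}{k}\|\mu_t-\mu_{t'}\|_1^2-\beta .
\]
\end{lemma}

\begin{proof}
Let $\Gamma(t,t')=\sum_{\tau,r}\mu_{t'}(\tau,r)g^\tau(t,r)=\hat V(t,t')-2\delta R\,(\mu_t\cdot\mu_{t'})$. Inequality~\eqref{e:regret} for $\phi=(0,Q)$ is the hypothesis of Lemma~\ref{l:prices} for $\tilde f$. As $\gamma/\tilde f(t)\le\beta$, we get prices $p_0$ with $\Gamma(t,t)-p_0(t)\ge\Gamma(t,t')-p_0(t')-\beta$. Put $p(t)=p_0(t)+\delta R\|\mu_t\|_2^2$. Substituting gives
\[
\hat V(t,t)-p(t)\ \ge\ \hat V(t,t')-p(t')+\delta R\|\mu_t-\mu_{t'}\|_2^2-\beta .
\]
There are at most $Rk$ labels, so $R\|\mu_t-\mu_{t'}\|_2^2\ge\|\mu_t-\mu_{t'}\|_1^2/k$. Finally, shift $p$ by a constant.
\end{proof}

\begin{lemma}\label{l:learned}
If every entry of every $\hat w^\tau$ is within $\beta$ of $w^\tau$, then $\sum_tf(t)\hat V(t,t)\ge W_i-2\delta-(n+3)\beta$.
\end{lemma}

\begin{proof}
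By~\eqref{e:regret} with $\phi=(1,0)$,
\[
\sum_t\tilde f(t)\hat V(t,t)\ \ge\ \frac1R\sum_\tau\langle g^\tau,K^\tau\rangle\ \ge\ \frac1R\sum_\tau\langle g^\tau,I\rangle-\gamma\ \ge\ \frac1R\sum_\tau\langle w^\tau,I\rangle-2\delta-2\beta .
\]
As in Lemma~\ref{l:value}, $\langle w^\tau,I\rangle$ is at least the expectation of $u_i(\alg_i(\s);s_i)$ under $\tilde\F$. This is at least $W_i-n\beta$. Replacing $\tilde f$ by $f$ on the left costs at most $\beta$.
\end{proof}

\subsection{Exact Incentive Compatibility}

A {\em scenario} $\omega$ for agent $i$ consists of signals $\s_{-i}$, resampled signals $r_j^\tau$ for all $j\ne i$ and all $\tau$, and coins for $\alg$. In a {\em random} scenario the signals are drawn from the true prior, each $r_j^\tau$ is drawn independently from $K_j^\tau(s_j,\cdot)$, and the coins are fresh. A scenario assigns to each label a bundle and a value:
\[
T_\omega(\tau,r)=\alg_i(r,\rr^\tau_{-i}),\qquad v_\omega(t;\tau,r)=v_i(T_\omega(\tau,r);\,t,\s_{-i}).
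\]
Hartline et al.~\cite{HKM11} hide an agent among independent copies of herself. We instead hide her environment among independent copies of it.

\begin{definition}[{\sc Exact}]
Run {\sc Learn} and compute the prices of Lemma~\ref{l:strict}. Let $\lambda=1/(1+n\delta)$. On reports $\s$:
\begin{enumerate}
\item Draw $r_j^\tau\sim K_j^\tau(s_j,\cdot)$ for all $j$ and $\tau$, and draw coins for $\alg$. This defines the {\em real} scenario $\omega_1$ of each agent.
\item For each agent, draw independent random scenarios $\omega_2,\dots,\omega_N$, and put
\[
V(t,t')=\sum_{\tau,r}\mu_{t'}(\tau,r)\cdot\frac1N\sum_{l=1}^Nv_{\omega_l}(t;\tau,r).
\]
Let $b(t)$ be the first $t'$, in a fixed order, that maximizes $V(t,t')-p(t')$.
\item Call agent $i$ {\em active} if $\|\mu_{b(t)}-\mu_t\|_1\le\delta$ for {\em every} $t\in S_i$. An inactive agent receives nothing and pays nothing. An active agent pays $\lambda\,p(b(s_i))$.
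\item With probability $\lambda$, draw $\tau$ uniformly and compute $\alg(\rr^\tau)$. Each active agent $i$ receives her bundle with probability $\min\{1,\mu_{b(s_i)}(\tau,r_i^\tau)/\mu_{s_i}(\tau,r_i^\tau)\}$.
\item Otherwise, pick one agent $i$ uniformly and serve no one else. If she is active, then for each label she receives $T_{\omega_1}(\tau,r)$ with probability $\max\{0,\mu_{b(s_i)}(\tau,r)-\mu_{s_i}(\tau,r)\}/\delta$.
\end{enumerate}
\end{definition}

The probabilities in Step 5 sum to at most one because the agent is active. So the mechanism is well defined, and its allocation is always feasible.

\begin{lemma}\label{l:exact}
Suppose the others are truthful. If agent $i$ has signal $t$ and reports $t'$, her expected value is $\lambda\,\E[\one_{\rm active}V(t,b(t'))]$. Moreover, {\sc Exact} is BIC, IR, and subsidy-free.
\end{lemma}

\begin{proof}
Fix the output of {\sc Learn}, and condition on her $N$ scenarios. In Step 4 the label $(\tau,r_i^\tau)$ has law $\mu_{t'}$. She is the agent picked in Step 5 with probability $\lambda\delta$. Hence she is served under each label with probability
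\[
\lambda\min\{\mu_{t'},\mu_{b(t')}\}+\lambda\max\{0,\mu_{b(t')}-\mu_{t'}\}=\lambda\mu_{b(t')}
\]
if she is active. Her conditional expected value is thus $\lambda\one_{\rm active}\sum_{\tau,r}\mu_{b(t')}(\tau,r)v_{\omega_1}(t;\tau,r)$.

The $N$ scenarios are i.i.d., and their law depends on neither $t$ nor $t'$. The map $b$ and the event of being active are symmetric functions of them. The expectation is therefore unchanged if $v_{\omega_1}$ is replaced by the average over all $N$ scenarios, which proves the formula.

Her expected utility is then $\lambda\,\E[\one_{\rm active}(V(t,b(t'))-p(b(t')))]$. By the definition of $b$, the report $t'=t$ maximizes the integrand pointwise. The maximum is non-negative because some price is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:black}]
It remains to bound welfare. Fix an agent. By Hoeffding's inequality, for some $N=O(\beta^{-2}\log(Rk/\delta))$, with probability at least $1-\delta$ all her sample averages in {\sc Learn} and {\sc Exact} are within $\beta$ of their means. The means in {\sc Exact} are within $n\beta$ of $w^\tau$, since they use $\F$ in place of $\tilde\F$. On this event, $|V-\hat V|\le(n+2)\beta$ entrywise. Lemma~\ref{l:strict} with $t'=b(t)$ then gives
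\[
\tfrac\delta k\|\mu_t-\mu_{b(t)}\|_1^2\le(2n+5)\beta=\tfrac{\delta^3}{k}.
\]
So the agent is active, and $V(t,b(t))\ge V(t,t)-\delta$ for all $t$. By Lemma~\ref{l:learned},
\[
\sum_tf(t)V(t,b(t))\ \ge\ W_i-3\delta-(2n+5)\beta\ \ge\ W_i-4\delta .
\]
Since $\lambda(1-\delta)\ge1-(n+1)\delta$ and $W_i\le1$, Lemma~\ref{l:exact} shows that her expected value is at least $W_i-(n+5)\delta=W_i-\eps/n$. The running time is polynomial because $R$ and $N$ are.
\end{proof}

\section{Lower Bounds}\label{s:lower}

Both bounds hold in the bundle-signal model. They allow arbitrary payments and do not assume IR.

\begin{theorem}\label{t:four}
For every $n\ge2$ and $\eps>0$, there are independent signals and valuations additive in the signals such that $\OPT\ge n$, while every BIC mechanism has expected welfare at most $n/\rho_n+\eps$.
\end{theorem}

\begin{theorem}\label{t:n}
For every $n\ge2$ and $\eps\in(0,1)$, there are SOS valuations on ${\rm poly}(n/\eps)$ items and a distribution of profiles such that $\OPT(\s)\ge n$ always, while every ex post IC mechanism has expected welfare at most $1+\eps$. On these profiles, each $v_i(T;\s)$ is within $\eps$ of a function of $T$ and $s_i$ alone.
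\end{theorem}

Theorem~\ref{t:four} matches Corollary~\ref{c:ideal}. Theorem~\ref{t:n} is also tight: giving a uniformly random agent her favorite bundle at the reported profile, for free, is ex post IC and obtains at least $\OPT(\s)/n$.

\subsection{Project Instances}

Let $P$ be a finite set of at least two {\em projects}. For each $a\in P$ choose a partition $(T_{1,a},\dots,T_{n,a})$ of the items, such that $T_{i,a}\cap T_{j,a'}\ne\emptyset$ for all $i,j$ whenever $a\ne a'$. Independent uniformly random partitions fail with probability at most $(n|P|)^2e^{-m/n^2}$, so any $m>2n^2\ln(n|P|)$ suffices. These bundles are necessarily non-empty and distinct.

Agent $j$ has value $v_{j,a}$ for $T_{j,a}$ and value zero for all other bundles. We say that she {\em wins} $a$ if she receives $T_{j,a}$. Any set of agents can win together, but all winners must win the same project.

The value $v_{j,a}$ depends on the $n$ coordinates $s_{lT}$ with $T=T_{j,a}$. We call the one held by $j$ an {\em own} coordinate of $j$, and the one held by $l\ne j$ a {\em foreign} coordinate of $l$. Coordinates for other bundles are zero. An agent's foreign coordinates do not affect her values. Her own coordinates will include a small {\em noise} vector $\xi\in[L]^P$, and increasing $\xi_a$ by one will increase only her value for $a$, by a fixed positive amount. The noise prevents her allocation from depending much on her foreign coordinates.

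\begin{lemma}\label{l:ties}
Consider signals $(h,\xi)$ of one agent, where $h$ ranges over a finite set and $\xi$ over $[L]^P$. Let $x_a(t)$ be the probability that report $t$ wins $a$. Suppose that signal $(h,\xi)$ obtains utility $c(t)+\theta\,\xi\cdot x(t)$ from report $t$, for some function $c$ and $\theta>0$, and that truth is optimal. Put $\xlow_a(\xi)=\min_hx_a(h,\xi)$. Then $\sum_a\xlow_a(\xi)\le1$, and for uniform $\xi$,
\[
\E\Big[\max_h\sum_a\big(x_a(h,\xi)-\xlow_a(\xi)\big)\Big]\le|P|/L .
\]
\end{lemma}

\begin{proof}
The first claim holds because she wins at most one project. Let $e_a$ be the unit vector of $a$. Adding the two incentive constraints between $(h,\xi)$ and $(h',\xi+e_a)$ gives $x_a(h,\xi)\le x_a(h',\xi+e_a)$. So as $\xi_a$ varies with the rest of $\xi$ fixed, the $L$ intervals $[\min_hx_a(h,\xi),\max_hx_a(h,\xi)]\subseteq[0,1]$ have disjoint interiors. Their average length is at most $1/L$. Sum over $a$.
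\end{proof}

\subsection{Bayesian Incentive Compatibility}

In this instance each agent knows one letter of the best project, and her letter is useful only to the others.

\begin{proof}[Proof of Theorem~\ref{t:four}]
Let $q$ be large, $P=[q]^n$, and $L=q|P|$. Each agent $j$ independently draws a letter $b_j\in[q]$ and noise $\xi_j\in[L]^P$, uniformly. Her own coordinate for $a$ is $\xi_{j,a}$. Her foreign coordinates for $a$ all equal $\one[a_j=b_j]$. The values are linear in these coordinates:
\[
v_{j,a}=\frac1{n-1}\sum_{l\ne j}\one[a_l=b_l]+\frac{\xi_{j,a}}{qL}.
\]
The project $(b_1,\dots,b_n)$ gives welfare at least $n$.

By independence, Lemma~\ref{l:ties} applies to agent $j$'s winning probabilities averaged over $\s_{-j}$, with $h=b_j$. Since $\xlow$ does not depend on $b_j$, the probability that $j$ wins a project with $a_j=b_j$ is at most $1/q+|P|/L=2/q$. Suppose this happens to no agent, and there are $\ell$ winners. Then only the $n-\ell$ losers can have matching letters, so the welfare is at most
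\[
\frac{\ell(n-\ell)}{n-1}+\frac nq\ \le\ \frac n{\rho_n}+\frac nq .
\]
Welfare never exceeds $2n$, so its expectation is at most $n/\rho_n+(n+4n^2)/q$.
\end{proof}

\subsection{Ex Post Incentive Compatibility}

Here each agent will know a prefix of a secret word, and will like the projects that agree with this prefix. Her value has a tiny dip at projects that get the next letter wrong. Lemma~\ref{l:exposed} shows that a truthful mechanism can rarely give her such a project. So to serve her it must get the next letter right. That letter can be recovered only by using the foreign coordinates of all the other agents, and Lemma~\ref{l:hidden} shows that none of them can then win.

\paragraph*{Valuations.}
Let $q$ be the least odd integer with $q\ge9n^3/\eps$. Put $\Lambda=nq^4$ and $C=2(\Lambda+2q+nq)$. Consider a {\em level} $\sigma\in\{0,\dots,\Lambda+2q\}$ and $n-1$ {\em shares} $h_l\in\{0,\dots,q-1\}$ with sum $H$. Define
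\[
G(\sigma,h)=\one[\sigma\ge1]+\eta\Big(\one[\sigma\not\equiv H \bmod q]+(2nq-2H)\sigma+CH-H^2\Big).
\]
If the own coordinate for $T_{j,a}$ is $y$ and the foreign coordinates are $h$, let
\[
v_{j,a}=G(\lfloor y\rfloor,\lfloor h\rfloor)+\eta y ,
\]
with integer parts capped at the tops of their ranges. We use own coordinates $y=\sigma+\xi_{j,a}/(L+1)$, where $\sigma$ is a level and $\xi_{j,a}\in[L]$. Choose $\eta=1/{\rm poly}(n,q)$ so that $v_{j,a}\le\one[\sigma\ge1]+1/q$ for all such coordinates. This choice does not depend on $P$ or $L$.

\begin{lemma}\label{l:sos}
These valuations are SOS, and $v_{j,a}\ge\one[\sigma\ge1]$.
\end{lemma}

\begin{proof}
Consider the expression multiplying $\eta$ in $G$, and note that $H\le nq-1$. It vanishes at the origin. A unit increase in $\sigma$ raises it by at least $2nq-2H-1\ge0$. A unit increase in a share raises it by at least $C-2\sigma-2H-2\ge0$. Its mixed second difference in any two distinct variables is at most zero, since the polynomial contributes $-2$ and the indicator at most $2$. Summing such differences gives the SOS inequality on the grid. Rounding and capping are monotone maps of single coordinates, so they preserve these properties. The remaining terms of $v_{j,a}$ are non-negative, non-decreasing functions of $y$ alone.
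\end{proof}

\paragraph*{Distribution.}
Let $Z$ be the least multiple of $q$ with $Z\ge4q^2/\eta$. A project is a tuple $a=(a_1,\dots,a_n)$ of words in $[q]^{Z+1}$. Thus $\ln|P|$, and with it $m$, is polynomial in $n/\eps$. Put $L=q|P|$ and $J=\{q+1,\dots,q+\Lambda\}$. Independently for each agent $j$, draw the following.
\begin{enumerate}
\item A uniform secret word $b_j\in[q]^{Z+1}$. Let $d_j(a)$ be the length of the longest common prefix of $a_j$ and $b_j$.
\item A pair $(z_j,\sigma_j)\in[Z]\times J$, uniform subject to $z_j\equiv\sigma_j\pmod q$, and uniform noise $\xi_j\in[L]^P$. Agent $j$'s level for project $a$ is $\sigma_j$ if $d_j(a)\ge z_j$, and $0$ otherwise.
\item For each $a$ independently, $n-1$ shares, uniform subject to $H\equiv d_j(a)\pmod q$. These are the other agents' coordinates for $T_{j,a}$.
\end{enumerate}
The project $(b_1,\dots,b_n)$ gives welfare at least $n$. Now fix an ex post IC mechanism.

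\begin{lemma}\label{l:exposed}
The probability that agent $j$ wins a project with $d_j(a)=z_j$ is at most $3/q$.
\end{lemma}

\begin{proof}
Condition on all the draws except $(z_j,\sigma_j)$. This fixes $\s_{-j}$. Every pair $t=(z,\sigma)$ with $z\in[Z]$ and $1\le\sigma\le\Lambda+2q$, congruent or not, defines a signal of agent $j$ by the rule in Step 2. Let $v(t)$, $x(t)$, and $U(t)$ be its value vector, winning probabilities, and truthful utility. Since $t'$ may report $t$,
\begin{equation}\label{e:ic}
U(t')-U(t)\ \ge\ x(t)\cdot\big(v(t')-v(t)\big).
\end{equation}
Values lie in $[0,2]$ and are non-increasing in $z$. A unit change in $\sigma\ge1$ moves them by at most $(2nq+2)\eta\le4nq\eta$. Applying~\eqref{e:ic} in both directions gives two facts:
\begin{enumerate}
\item[(a)] $U(\cdot,\sigma)$ is non-increasing and varies by at most $2$.
\item[(b)] $|U(z,\sigma+1)-U(z,\sigma)|\le4nq\eta$.
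\end{enumerate}

For $\sigma\in J$ define
\[
D(z,\sigma)=\frac1q\sum_{|c|<q/2}U(z,\sigma+c)\ -\ U(z,\sigma),
\]
where the sum is over $q$ consecutive integers $c$. We bound the expectation of $D(z_j,\sigma_j)$ from both sides.

{\em Lower bound.} If $d_j(a)<z$, the value of $a$ does not depend on $\sigma$. Otherwise it is an affine function of $\sigma$ minus $\eta\one[\sigma\equiv d_j(a)]$. Its average over the window then exceeds its value at the center by $\eta(\one[\sigma\equiv d_j(a)]-1/q)$. Let $x^*(z,\sigma)$ be the total of $x_a(z,\sigma)$ over projects with $d_j(a)=z$. Averaging~\eqref{e:ic} over the window gives
\begin{equation}\label{e:low}
D(z,\sigma)\ \ge\ \eta\big(x^*(z,\sigma)-1/q\big)\qquad\text{whenever } z\equiv\sigma\pmod q .
\end{equation}

{\em Upper bound.} Fix $z$ and put $\psi_c(\sigma)=U(z,\sigma)-U(z,\sigma-c)$. Then
\[
D(z,\sigma)=\frac1q\sum_{0<c<q/2}\big(\psi_c(\sigma+c)-\psi_c(\sigma)\big).
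\]
Summed over $\sigma\in J$, the term for $c$ telescopes to $2c$ values of $\pm\psi_c$. By (b), their total is at most $8nq\eta c^2\le2nq^3\eta$. So the average of $D(z,\cdot)$ over $J$ is at most $nq^3\eta/\Lambda=\eta/q$. The same bound follows for the average of $D$ over $[Z]\times J$.

It remains to impose $z\equiv\sigma$. Under this constraint $\sigma$ is still uniform on $J$, and $z$ is uniform on a residue class. Split $[Z]$ into $Z/q$ blocks of $q$ consecutive integers. By (a), for any $\sigma'$ the oscillations of $U(\cdot,\sigma')$ on these blocks sum to at most $2$. Hence its average over a residue class is within $2q/Z$ of its average over $[Z]$. Imposing the constraint thus changes the average of $D$ by at most $4q/Z\le\eta/q$.

So $\E[D(z_j,\sigma_j)]\le2\eta/q$, and~\eqref{e:low} gives $\E[x^*(z_j,\sigma_j)]\le3/q$.
\end{proof}

\begin{lemma}\label{l:hidden}
For $i\ne j$, the probability that agent $i$ wins a project with $d_j(a)>z_j$ is at most $2/q$.
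\end{lemma}

\begin{proof}
Fix $\s_{-i}$ and agent $i$'s levels. Her noise $\xi_i$ is still uniform. Apply Lemma~\ref{l:ties}, with $h$ ranging over all assignments of shares to her foreign coordinates. At a cost of $|P|/L=1/q$, we may replace her winning probabilities by $\xlow$. This vector is a function of her {\em view}, which consists of $\s_{-i}$, her levels, and $\xi_i$.

The word $b_j$ can enter this view in only two ways. The first is through agent $j$'s levels, which depend only on its first $z_j$ letters. The second is through the shares for the bundles $T_{j,a}$. For each $a$ the view omits the share held by $i$, so the shares it contains are independent and uniform whatever $b_j$ is. Hence letter $z_j+1$ of $b_j$ is uniform given the view and $z_j$. A project has $d_j(a)>z_j$ only if it matches this letter. Therefore $\E\big[\sum_a\xlow_a\one[d_j(a)>z_j]\big]\le1/q$.
\end{proof}

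\begin{proof}[Proof of Theorem~\ref{t:n}]
The events in Lemmas~\ref{l:exposed} and~\ref{l:hidden}, over all agents and pairs, have total probability at most $(3n+2n^2)/q\le4n^2/q$. Suppose none occurs. If two or more agents win, say project $a$, then every winner $j$ has $d_j(a)\le z_j$ and $d_j(a)\ne z_j$. All winners then have level zero, and the welfare is at most $n/q$. If at most one agent wins, the welfare is at most $1+1/q$. Welfare never exceeds $2n$, so its expectation is at most $1+n/q+8n^3/q\le1+\eps$. Finally, each $v_{j,a}$ is within $1/q$ of the indicator that $j$'s level for $a$ is positive, which depends only on $s_j$.
\end{proof}

\paragraph*{Notes.}
\begin{itemize}
\item Eden et al.~\cite{EFFGK19} ask that $v_j(T;\cdot)$ be strictly increasing in $s_{jT}$. To meet this, add $\theta s_{jT}$ to every value of a non-empty bundle, for small $\theta>0$. Both theorems persist with $2\eps$ in place of $\eps$. Indeed, the proofs use finitely many signals, on which incentive constraints let us take payments to be bounded. Counterexamples for $\theta\to0$ would therefore have a limit contradicting the case $\theta=0$.
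\item The bundle-signal model does not require values to increase with the bundle. In the general model of Section~\ref{s:model}, both theorems also hold under this requirement. Cap the coordinates at the largest values used. Let $j$ value $T$ at $v_{j,a}$ if $T$ contains $T_{j,a}$ for exactly one $a$, and count this as winning $a$. Let the value be zero if there is no such $a$, and $1+1/q$ if there are several. In the last case no other agent can obtain positive value, and the constant cancels from every incentive inequality we used.
\end{itemize}

\section{Conclusions}\label{s:concl}

For SOS combinatorial auctions with multi-dimensional signals, the optimal approximation factor is $\rho_n$ under Bayesian incentive compatibility and $n$ under ex post incentive compatibility. The gap is due to incentives alone, since neither lower bound restricts computation. Several narrower cases are not decided by our results.
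\begin{enumerate}
\item Our lower bounds use multi-dimensional signals. {\em Is there an ex post IC constant approximation when every signal is a scalar?}
\item They also use strong complementarities between items. {\em Is there an ex post IC constant approximation for unit-demand agents with non-separable SOS valuations?}
\item The distribution in Theorem~\ref{t:n} is correlated, and our mechanism for correlated signals may pay the agents large sums. {\em What is the best BIC factor for correlated signals if the mechanism must be IR and subsidy-free?}
\end{enumerate}

\appendix

\section{Extension to Correlated Signals}\label{a:corr}

Side bets can separate signals that carry different beliefs about the other agents~\cite{CM88,MPZJ07}. Resampling handles the signals that carry the same beliefs.

\begin{theorem}
For SOS valuations and any prior of finite support, there is a BIC and IR mechanism with expected welfare at least $\OPT/\rho_n$. It may make payments to the agents.
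\end{theorem}

\begin{proof}
For $t\in S_i$ let $\pi_t$ be the law of $\s_{-i}$ given $s_i=t$. Partition $S_i$ into classes on which $\pi_t$ is constant. A {\em box} is a product of classes, one per agent. Replacing $s_i=t$ by a signal $t'$ of the same class multiplies $\F(\s)$ by $f_i(t')/f_i(t)$. On each box, therefore, $\F(\s)$ is a constant multiple of $\prod_if_i(s_i)$. So the signals are independent given any box of positive probability.

Run the mechanism of Corollary~\ref{c:ideal} for the prior conditioned on the box containing the reports. If that box has probability zero, allocate nothing. In addition, pay an agent who reports $t'$ the non-negative amount $M\big(1+2\pi_{t'}(\s_{-i})-\|\pi_{t'}\|_2^2\big)$. If her signal is $t$, the expectation of this amount is
\[
M\big(1+\|\pi_t\|_2^2-\|\pi_t-\pi_{t'}\|_2^2\big).
\]

A misreport within her class changes neither the box nor this amount, and it does not help in any box. A misreport outside her class gains a bounded amount in the auction and loses $M\|\pi_t-\pi_{t'}\|_2^2$, so it does not help when $M$ is large. IR and the welfare bound hold in each box, and hence overall.
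\end{proof}

\end{document}
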